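\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\HO}{{}_0\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sM}{\mathscr{M}}
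\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Of}{\Omega_f}
\newcommand{\Os}{\Omega_s}
\newcommand{\Gs}{\Gamma_s}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WnH}{W_{\mathrm{nH}}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
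\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp short time existence for plaque growth]{A sharp condition for short time existence in a quasi-stationary fluid-structure interaction problem for plaque growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels and Liu proved short time existence for a model of plaque growth that couples the Navier--Stokes equations to a growing, incompressible, quasi-stationary elastic wall. They work in $L^q$ with $q>5$ and assume that the initial displacement and pressure of the wall are small. We replace smallness by invertibility of the linearized wall operator and obtain a unique, more regular solution in $L^p(L^q)$ for all $q>3$ and all but one $p\in(1,\infty)$. The invertibility condition is also necessary. This holds for every material and every equilibrium if loads on the wall are admitted, and without loads for elliptic equilibria that are analytic, or neo-Hookean with Lipschitz strain and pressure. Finally, we show that the smallness assumption cannot simply be deleted: in a neo-Hookean spherical shell there are compatible data for which no solution with continuous strain and pressure exists on any time interval.
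\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
We study the model of Abels and Liu \cite{AL} for the growth of atherosclerotic plaques, which goes back to Yang, J\"ager, Neuss-Radu and Richter \cite{Yang}. At time $t$ the blood fills a bounded domain $\Omega_f^t\subset\R^3$. It is enclosed by the vessel wall $\Omega_s^t$, whose boundary consists of the interface $\Gamma^t=\partial\Omega_f^t$ and a free outer surface $\Gamma_s^t$. Let $\bv_i$ and $\pi_i$, $i\in\{f,s\}$, be the velocities and pressures. Let $c_f$, $c_s$, $c^*$ be the concentrations of monocytes, macrophages and foam cells. The equations are
\begin{equation}\label{eq:euler}
\begin{aligned}
\rho_f(\pt+\bv_f\cdot\nabla)\bv_f=\Div\bbT_f,\quad \Div\bv_f&=0&&\text{in }\Omega_f^t,\\
\pt c_f+\Div(c_f\bv_f)-D_f\Delta c_f&=0&&\text{in }\Omega_f^t,\\
\Div\bbT_s=0,\quad \rho_s\Div\bv_s&=\gamma\beta c_s&&\text{in }\Omega_s^t,\\
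\pt c_s+\Div(c_s\bv_s)-D_s\Delta c_s=-\beta c_s,\quad \pt c^*+\Div(c^*\bv_s)&=\beta c_s&&\text{in }\Omega_s^t,\\
\jump{\bv}=0,\quad\jump{\bbT}\bn=0,\quad D_f\partial_\bn c_f=D_s\partial_\bn c_s&=\zeta\jump{c}&&\text{on }\Gamma^t,\\
\bbT_s\bn=0,\quad\partial_\bn c_s&=0&&\text{on }\Gamma_s^t.
\end{aligned}
\end{equation}
The normal $\bn$ points into the wall on $\Gamma^t$ and out of it on $\Gamma^t_s$, and $\jump{c}=c_s-c_f$. Growth is isotropic and the wall is elastically incompressible. Thus its deformation gradient is $\bF_s=g\bF_e$ with a scalar growth factor $g>0$ and $\det\bF_e=1$. The stresses are
\[
\bbT_f=-\pi_f\I+\nu(\nabla\bv_f+\nabla\bv_f^\top),\qquad \bbT_s=-\pi_s\I+DW(\bF_e)\bF_e^\top .
\]
All of $\rho_i,D_i,\nu,\beta,\gamma,\zeta$ are positive constants.

Our only standing assumption on the stored energy is $W\in C^4(\R^{3\times3})$. In \cite{AL} it is also required that
\begin{equation}\label{eq:H}
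W\text{ is frame-indifferent},\qquad W=0\text{ on }SO(3),\qquad W\ge C_0\dist^2(\cdot,SO(3))
\end{equation}
for some $C_0>0$. The basic example is the incompressible neo-Hookean material, which we extend off the set $\{\det\bF=1\}$ by
\begin{equation}\label{eq:nH}
\WnH(\bF)=\mu\big(\tfrac12(|\bF|^2-3)-(\det\bF-1)+(\det\bF-1)^2\big),\qquad\mu>0 .
\end{equation}
This polyconvex polynomial satisfies \eqref{eq:H}. Indeed, with $s^3=\det\bF$,
\[
\WnH/\mu=\tfrac12(|\bF|^2-3s^2)+(s-1)^2\big((s^2+s+1)^2-s-\tfrac12\big)
\]
is positive outside $SO(3)$. It grows at least quadratically, and its Hessian at $\I$ is the form $2|\sym A|^2+(\tr A)^2$.

\subsection{Previous work}
Strong solutions for a viscous fluid coupled to an elastic solid with inertia were first constructed by Coutand and Shkoller \cite{CS1,CS2}. For plaque growth, Abels and Liu treated viscoelastic walls in \cite{AL1,AL2} and the quasi-stationary wall in \cite{AL}. The main theorem of \cite{AL} gives a unique short time solution for $q>5$ if the initial velocity vanishes on the interface and the initial displacement and pressure of the wall satisfy
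\begin{equation}\label{eq:small}
\norm{\nabla\mathbf u_s^0}_{W_q^{1-2/q}}+\norm{\pi_s^0}_{W_q^{1-2/q}}\le\kappa
\end{equation}
for a small $\kappa$. The displacement obtained there has half a time derivative.

The use of the implicit function theorem in finite elasticity is classical; see Valent \cite{Valent}, and Healey \cite{Healey} for incompressible bodies. Abels, Blawid and Dolzmann \cite{ABD} recently applied it to a compressible growth model without a fluid. They work at small strain and remark that their argument extends to states near coercive local minimizers. The relation between the second variation and the complementing condition was studied by Simpson and Spector \cite{SS}. Ben Amar and Goriely \cite{BG} showed by analytical and numerical methods that growth can destabilize a neo-Hookean spherical shell. We know of no necessary condition for the solvability of \eqref{eq:euler} beyond compatibility of the data, and of no answer to the question whether \eqref{eq:small} can be omitted.

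\subsection{Technical discussions}
Call the initial state of the wall \emph{nondegenerate} if the linearized elastic problem, with the displacement prescribed on the interface, is uniquely solvable. We prove three results.
\begin{itemize}
\item Nondegeneracy implies local well-posedness for data of any size and every $q>3$. It is equivalent to solvability under all loads on the wall (Theorem \ref{thm:main}).
\item For two classes of equilibria it is also equivalent to solvability of the unloaded problem for all initial velocities and concentrations (Theorem \ref{thm:unloaded}).
\item Without \eqref{eq:small} or a substitute, the existence statement of \cite{AL} for \eqref{eq:euler} is false, already for $\WnH$ (Theorem \ref{thm:counter}).
\end{itemize}

For existence we solve the nonlinear wall problem exactly, as a function of the interface position and of $g$. Both are time integrals of parabolic unknowns. The elastic stress therefore has a full time derivative and is of lower order in the Stokes problem.

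For necessity we test the wall equations with an element of the kernel. This gives a linear constraint on the initial velocity and concentration, and unique continuation shows that the constraint is not vacuous.

That argument does not exclude solutions which behave like $\sqrt t$, and these are allowed in \cite{AL}. For the counterexample we therefore construct radial equilibria which lose stability without losing ellipticity. Near the loss of stability the wall problem reduces to an analytic map between finite-dimensional spaces. We find a point at which the local image of this map lies, to first order, in a half-space, and we choose data that push in the opposite direction. No information on the multiplicity or type of the bifurcation is needed.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the function spaces, and Section \ref{sec:main} contains the Lagrangian system and the theorems. The linear problems are treated in Section \ref{sec:linear}, and well-posedness is proved in Section \ref{sec:nonlinear}. Section \ref{sec:degenerate} proves the nonexistence results. Appendix \ref{sec:uc} supplies the unique continuation theorem.

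\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The reference domain is $\Omega=\Of\cup\Gamma\cup\Os$ with $\overline{\Of}\subset\Omega$. The domains $\Of,\Os$ are bounded, connected and disjoint, and $\Gamma=\partial\Of$ and $\Gs=\partial\Omega$ are of class $C^3$. We write $(\nabla u)_{ij}=\partial_ju_i$, take the divergence of a matrix along its rows, and put $\cof\bF=(\det\bF)\bF^{-\top}$. Piola's identity $\Div\cof\nabla\vp=0$ is used freely. Throughout,
\begin{equation}\label{eq:pq}
1<p<\infty,\qquad 3<q<\infty,\qquad \tfrac2p+\tfrac1q\ne1,\qquad p'=\tfrac p{p-1},\qquad 0<T\le1 .
\end{equation}
The constants $C$ and $\delta>0$ never depend on $T$.

Let $D\in\{\Of,\Os\}$. The space $W^1_q(D)$ is an algebra that embeds compactly into $C(\overline D)$. Composition with a $C^{k+1}$ function is a $C^k$ map on it, and composition with a rational function is analytic where defined. A \emph{deformation} of $D$ is a map $\vp\in W_q^2(D)^3$ which is injective and has $\det\nabla\vp>0$ on $\overline D$. Deformations form an open set, and changing variables by a deformation preserves $W^k_q$ for $k\le2$.

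\subsection{Function spaces and properties}
Set
\[
\bbE_T=W^1_p(0,T;L^q(D))\cap L^p(0,T;W_q^2(D)),\qquad
\bbH=H_p^{1/2}(\R;L^q(D))\cap L^p(\R;W_q^1(D)).
\]
The norm of $u\in\bbE_T$ is understood to include that of $u(0)$ in the trace space $B^{2-2/p}_{q,p}(D)$. Let $\bbH_T$ consist of the restrictions to $(0,T)$ of elements of $\bbH$, and $\HO_T$ of the restrictions of those which vanish for $t<0$. Both carry quotient norms. Even reflection about $t=T$ is bounded on $L^p(\R)$ and $W^1_p(\R)$, hence on $\bbH$, uniformly in $T$.

\begin{lemma}\label{lem:time}
Let $u\in\bbE_T$, $h\in\bbH_T$, and $a\in W_p^1(0,T;W_q^1(D))$ with $a(0)=0$. Then
\begin{gather}
\norm{(u,\nabla u)}_{\bbH_T}+\norm{u}_{C([0,T];B^{2-2/p}_{q,p})}\le C\norm u_{\bbE_T},\qquad \norm u_{L^p(W^1_\infty)}\le CT^\delta\norm u_{\bbE_T},\label{eq:t1}\\
\norm u_{\HO_T}\le CT^\delta\norm u_{\bbE_T}\quad\text{if }u(0)=0,\label{eq:t2}\\
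\norm{ah}_{\HO_T}\le CT^\delta\norm{\pt a}_{L^p(W_q^1)}\norm h_{\bbH_T}.\label{eq:t3}
\end{gather}
\end{lemma}

\begin{proof}
Subtract from $u$ an extension of $u(0)$ to all times. Extend the remainder by zero to $t<0$ and by reflection to $t>T$. The first estimate then follows from the trace theorem and the mixed derivative embedding $W^1_p(\R;L^q)\cap L^p(\R;W^2_q)\hookrightarrow H^{1/2}_p(\R;W^1_q)$, see \cite[Section 4.5]{PS}. For the second use
\[
\norm u_{W^1_\infty}\le C\norm u_{L^q}^{1-\vartheta}\norm u_{W^2_q}^\vartheta,\qquad \vartheta=\tfrac12+\tfrac3{2q}<1,
\]
and $\norm u_{L^p(L^q)}\le CT^{1/p}\norm u_{\bbE_T}$. Similarly, \eqref{eq:t2} follows from $\norm u_{\HO_T}\le C\norm u_{L^p(L^q)}^{1/2}\norm u_{\bbE_T}^{1/2}$.

Extend $a$ by zero and reflection, and normalize $\norm{\pt a}_{L^p(W^1_q)}=1$. Multiplication by $a$ has norm at most $CT^{1/p'}$ on $L^p(\R;L^q)$ and $L^p(\R;W_q^1)$. It has norm at most $C$ on $W_p^1(\R;L^q)$, because this space embeds into $L^\infty(\R;L^q)$. Complex interpolation gives \eqref{eq:t3}.
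\end{proof}

\begin{lemma}\label{lem:lift}
Let $\vp$ be a deformation of $D$, let $n$ be the outer normal, and put $N=(\cof\nabla\vp)n$. Suppose that $a\in W_q^{2-1/q}(\partial D)^3$, $a'\in W_q^{1-1/q}(\partial D)^3$ and $e\in W_q^1(D)$ satisfy $\int_De=\int_{\partial D}a\cdot N$. Then there is $\xi\in W_q^2(D)^3$ with
\[
\cof\nabla\vp:\nabla\xi=e\ \text{ in }D,\qquad \xi=a,\quad(\partial_n\xi-a')\times N=0\ \text{ on }\partial D .
\]
\end{lemma}

\begin{proof}
On $\partial D$ the expression $\cof\nabla\vp:\nabla\xi$ equals $N\cdot\partial_n\xi$ plus tangential derivatives of $\xi$. By the trace theorem we can therefore find $\xi$ satisfying both boundary conditions and also the equation on $\partial D$. The error in the equation then lies in $W^1_{q,0}(D)$ and has mean zero. We have $\cof\nabla\vp:\nabla(u\circ\vp)=\det\nabla\vp\,(\Div u)\circ\vp$. So the error is removed by Bogovski\u\i's right inverse of the divergence on the Lipschitz domain $\vp(D)$, which maps the mean-free elements of $W^1_{q,0}$ into $W^2_{q,0}$ \cite[Section III.3]{Galdi}.
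\end{proof}

\section{Reformulation and main results}\label{sec:main}

\subsection{System in Lagrangian coordinates}
From now on all unknowns are functions on the reference domain. Fix a deformation $\vp_f^0$ of $\Of$ with $\det\nabla\vp^0_f=1$; in \cite{AL} it is the identity. Write $\bv$ for the fluid velocity, $\vp_f=\vp_f^0+\int_0^t\bv$, and $\vp_s$ for the position of the wall. Set $\alpha=\gamma\beta/(3\rho_s)$ and
\begin{gather*}
\bF_i=\nabla\vp_i,\qquad J_i=\det\bF_i,\qquad A_i=J_i\bF_i^{-1}\bF_i^{-\top},\qquad \bN=(\cof\bF_f)\bn,\\
\bS(\bF,\nabla\bv)=\nu(\nabla\bv\,\bF^{-1}+\bF^{-\top}\nabla\bv^\top)\cof\bF,\qquad r_f=0,\qquad r_s=\beta c_s+3\alpha c_s^2,\\
\bbP_f=\bS(\bF_f,\nabla\bv)-\pi_f\cof\bF_f,\qquad \bbP_s=g^2DW(\bF_s/g)-\pi_s\cof\bF_s .
\end{gather*}
A superscript $0$ denotes the value at $t=0$. We allow a load $\bb=(\bb_1,\bb_2)$, consisting of a body force in the wall and a traction on $\Gs$. The system is
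\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
\rho_f\pt\bv-\Div\bbP_f=0,\qquad\cof\bF_f:\nabla\bv&=0&\quad&\text{in }\Of,\label{eq:fluid}\\
-\Div\bbP_s=\bb_1,\qquad\det\bF_s&=g^3&&\text{in }\Os,\label{eq:wall}\\
\pt c_i-D_iJ_i^{-1}\Div(A_i\nabla c_i)+r_i&=0&&\text{in }\Omega_i,\label{eq:cells}\\
\pt c^*=\beta c_s-3\alpha c_sc^*,\qquad\pt g&=\alpha c_sg&&\text{in }\Os,\label{eq:ode}\\
\vp_s=\vp_s^0+\textstyle\int_0^t\bv,\qquad\bbP_f\bn&=\bbP_s\bn&&\text{on }\Gamma,\label{eq:interface}\\
D_iA_i\nabla c_i\cdot\bn&=\zeta|\bN|\jump c&&\text{on }\Gamma,\label{eq:flux}\\
\bbP_s\bn=\bb_2,\qquad A_s\nabla c_s\cdot\bn&=0&&\text{on }\Gs,\label{eq:outer}
\end{alignat}
\end{subequations}
for $i\in\{f,s\}$, with prescribed initial values of $u:=(\bv,c_f,c_s)$, $z:=(\vp_s,\pi_s)$, $c^*$ and $g$. For $\bb=0$ and $\vp_f^0=\vp_s^0$ on $\Gamma$, this is the pull-back of \eqref{eq:euler}. Equations \eqref{eq:ode} integrate to
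\begin{equation}\label{eq:explicit}
g=g^0\exp\Big(\alpha\int_0^tc_s\Big),\qquad g^3c^*=(g^0)^3c_*^0+\beta\int_0^tg^3c_s .
\end{equation}

\subsection{Compatibility condition and well-posedness}
Let $\cX=W_q^2(\Os)^3\times W_q^1(\Os)$ and $\cZ=\cZ_1\times\cZ_2$, where
\[
\cZ_1=L^q(\Os)^3\times W_q^{1-1/q}(\Gs)^3,\qquad\cZ_2=W_q^1(\Os)\times W_q^{2-1/q}(\Gamma)^3 .
\]
For $z\in\cX$ and $g\in W^1_q(\Os)$ with $\min g>0$ put
\[
\cG(z,g)=\big(-\Div\bbP_s,\ \bbP_s\bn|_{\Gs},\ g^3-\det\bF_s,\ \vp_s|_\Gamma\big)\in\cZ .
\]
This map is $C^2$, and the wall problem reads
\begin{equation}\label{eq:G}
\cG(z,g)=(\bb,0,\eta),\qquad\eta=\vp_s^0|_\Gamma+\int_0^t\bv|_\Gamma .
\end{equation}
An \emph{equilibrium} is an element $z^0\in\cX$ such that $\vp^0_s$ is a deformation, together with the growth factor $g^0$ and the load $\bb^0$ for which \eqref{eq:G} holds at $t=0$. It is \emph{unloaded} if $\bb^0=0$. A load is \emph{admissible} if $\bb\in W_p^1(0,1;\cZ_1)$ and $\bb(0)=\bb^0$.

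The derivative $L=\partial_z\cG(z^0,g^0)$ acts on $w=(\xi,\varpi)\in\cX$ by
\[
Lw=\big(-\Div\dot\bbP(w),\ \dot\bbP(w)\bn|_{\Gs},\ -\cof\bF_s^0:\nabla\xi,\ \xi|_\Gamma\big),
\]
where
\[
\dot\bbP(w)=\bbA\nabla\xi-\varpi\cof\bF_s^0,\qquad \bbA=g^0D^2W(\bF_s^0/g^0)-\pi_s^0D^2\!\det(\bF_s^0).
\]
The second variation of the elastic energy is the symmetric form
\[
Q(\xi,\xi')=\int_{\Os}\bbA\nabla\xi:\nabla\xi'\quad\text{on}\quad V=\{\xi\in H^1(\Os)^3:\xi|_\Gamma=0,\ \cof\bF_s^0:\nabla\xi=0\}.
\]

\begin{definition}
An equilibrium is \emph{nondegenerate} if $L:\cX\to\cZ$ is an isomorphism. It is \emph{elliptic} if G\aa rding's inequality $Q(\xi,\xi)\ge c\norm\xi_{H^1}^2-C\norm\xi_{L^2}^2$ holds on $V$ with $c>0$.
\end{definition}

Let $\cD$ be the set of $u^0=(\bv^0,c_f^0,c_s^0)$ of class $B_{q,p}^{2-2/p}$ with $\cof\bF_f^0:\nabla\bv^0=0$. If $\frac2p+\frac1q<1$, we also require that $c^0$ satisfies the boundary conditions in \eqref{eq:flux} and \eqref{eq:outer}, and that
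\[
\big(\bS(\bF_f^0,\nabla\bv^0)\bn-\bbP_s^0\bn\big)\times\bN^0=0\quad\text{on }\Gamma .
\]
These conditions are necessary for $u\in\bbE_T$. They define a closed affine space, which is nonempty by Lemma \ref{lem:traction} below.

A solution of \eqref{eq:sys} is called \emph{strong} if
\[
u\in\bbE_T,\quad\pi_f\in L^p(0,T;W_q^1(\Of)),\quad c^*,g\in W_p^1(0,T;W_q^1(\Os)),\quad z\in W_p^1(0,T;\cX).
\]
It is called \emph{continuous} if the last requirement is weakened to
\[
z\in L^p(0,T;\cX)\cap C\big([0,T];C^1(\overline{\Os})^3\times C(\overline{\Os})\big).
\]
Prescribing $\pi_s(0)$ is no restriction, since the weak form of the wall equations determines it from $\vp^0_s$. For $p=q>5$ the solution class of \cite{AL} lies between these two classes, because $H_q^{1/2}(L^q)\cap L^q(W^1_q)$ embeds into $C([0,T]\times\overline{\Os})$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:pq} and $W\in C^4$. Let $z^0$ be an equilibrium and $c_*^0\in W_q^1(\Os)$.
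\begin{enumerate}
\item[(a)] Suppose that $z^0$ is nondegenerate. For every admissible load and every $R>0$ there is $T>0$ such that \eqref{eq:sys} has a strong solution on $(0,T)$ for all $u^0\in\cD$ of norm at most $R$. The solution is unique among continuous solutions and depends Lipschitz continuously on $u^0$. If $c^0,c_*^0\ge0$, then $c,c^*\ge0$.
\item[(b)] Suppose that $z^0$ is degenerate. Then there are admissible loads, arbitrarily close to the constant load $\bb^0$, for which \eqref{eq:sys} has no strong solution for any $T>0$ and any $u^0\in\cD$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unloaded}
Let $p\ge2$ and $\bb=0$. Let $z^0$ be an unloaded elliptic equilibrium with $\vp_s^0=\vp_f^0$ on $\Gamma$. Assume that
\begin{enumerate}
\item[(i)] $W=\WnH$ and $z^0\in W^2_\infty(\Os)^3\times W^1_\infty(\Os)$, or
\item[(ii)] $W$ is real analytic and $z^0$ is real analytic in a neighbourhood of $\overline{\Os}$.
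\end{enumerate}
Then \eqref{eq:sys} has a local strong solution for every $u^0\in\cD$ if and only if $z^0$ is nondegenerate. In the degenerate case, all $u^0$ admitting a strong solution lie in a closed affine hyperplane of $\cD$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $p\ge2$, $\bb=0$, $W=\WnH$ and $\vp_f^0=\id$. Let $\Of$ and $\Omega$ be concentric balls of arbitrary radii $R_1<R_2$. There are an unloaded elliptic equilibrium with $\vp_s^0=\id$ on $\Gamma$ and $g^0\in C^\infty(\overline{\Os})$, and an open half-space of $\cD$, such that \eqref{eq:sys} has no continuous solution for $u^0$ in this half-space and any $T>0$. The half-space contains data with
\[
\bv^0\in W^2_q(\Of)^3,\qquad\bv^0|_\Gamma=0,\qquad c_f^0=0,\qquad0\le c_s^0\in C_c^\infty(\Os),
\]
and $c_s^0$ can be taken arbitrarily small.
\end{theorem}

\begin{remark}[Comparison with \cite{AL}]
Under \eqref{eq:H}, Korn's inequality makes $Q$ coercive when $\bF^0_s-\I$ and $\pi^0_s$ are small in $L^\infty$. Such equilibria are nondegenerate by Proposition \ref{prop:fredholm}. Lemma \ref{lem:radial} gives unloaded nondegenerate equilibria of arbitrarily large strain, including unstable ones.

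Nothing is lost by taking $z^0\in\cX$. The interface condition $\mathbf u_s=\int_0^t\bv$ used in \cite{AL} gives $\mathbf u_s^0|_\Gamma=0$. Test the initial equilibrium equation there, which is written for $g^0=1$, with $\mathbf u_s^0$. Korn's inequality and \eqref{eq:small} then force $\mathbf u_s^0=0$ and $\pi_s^0=0$.

Theorem \ref{thm:main}(a) also removes the condition $\bv^0|_\Gamma=0$ and yields a wall velocity in $L^p(W^2_q)$. Taking $p$ near $1$ and $q$ near $3$, it covers all $u^0\in H^s$, $s>\frac12$, with solenoidal velocity, and no boundary compatibility is needed.
\end{remark}

\begin{remark}
The Lagrangian system displayed in \cite{AL} has the constraint $\bF_s^{-\top}:(\bF_s-\I)=3\alpha\int_0^tc_s$, and its flux conditions omit the factors $J_i$ and $|\bN|$. We use the exact pull-back of \eqref{eq:euler}. The proof of Theorem \ref{thm:main}(a) covers the other form as well, with $L$ the corresponding derivative. It only uses that the constraint is a smooth relation between $\bF_s$, $g$ and $g^0$, and that the weights in \eqref{eq:flux} are smooth positive functions of the deformation gradients, possibly different on the two sides.
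\end{remark}

\begin{remark}
For the unloaded problem we do not decide whether nondegeneracy is necessary outside the setting of Theorem \ref{thm:unloaded}.
\end{remark}

\subsection{Linearization}
Only the fluid and the cells are linearized. Multiply the momentum equation and the stress condition by $\bC=\cof\bF_f^0\,(\cof\bF_f)^{-1}$, which removes the pressure from the nonlinearity. This gives
\begin{equation}\label{eq:linfluid}
\begin{aligned}
\rho_f\pt\bv-\Div\big(\bS(\bF_f^0,\nabla\bv)-\pi_f\cof\bF_f^0\big)=\bK,\qquad\cof\bF_f^0:\nabla\bv&=\Div\bG&&\text{in }\Of,\\
\bS(\bF_f^0,\nabla\bv)\bn-\pi_f\bN^0&=\bbP_s^0\bn+\bH&&\text{on }\Gamma,
\end{aligned}
\end{equation}
and the cell equations become
\begin{equation}\label{eq:lincells}
\begin{aligned}
\pt c_i-D_i(J_i^0)^{-1}\Div(A_i^0\nabla c_i)&=k_i&&\text{in }\Omega_i,\\
D_iA_i^0\nabla c_i\cdot\bn-\zeta|\bN^0|\jump c&=l_i&&\text{on }\partial\Omega_i .
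\end{aligned}
\end{equation}
Terms containing $\jump c$ are omitted on $\Gs$. The right-hand sides are
\begin{equation}\label{eq:rhs}
\begin{aligned}
\bK&=\rho_f(\I-\bC)\pt\bv+\bC\Div\bS(\bF_f,\nabla\bv)-\Div\bS(\bF_f^0,\nabla\bv),\\
\bG&=(\cof\bF_f^0-\cof\bF_f)^\top\bv,\\
\bH&=\big(\bS(\bF_f^0,\nabla\bv)-\bC\bS(\bF_f,\nabla\bv)+\bC\bbP_s-\bbP_s^0\big)\bn,\\
k_i&=D_iJ_i^{-1}\Div(A_i\nabla c_i)-D_i(J_i^0)^{-1}\Div(A_i^0\nabla c_i)-r_i,\\
l_i&=D_i(A_i^0-A_i)\nabla c_i\cdot\bn+\zeta(|\bN|-|\bN^0|)\jump c .
\end{aligned}
\end{equation}
We regard boundary data as traces of functions on the domain. Quantities given on the boundary, or on the other side of $\Gamma$, are transferred by fixed extension operators and cut-offs. Let $\bbF_T$ be the space of right-hand sides with $\bG(0)=0$ and finite norm
\[
\norm{(\bK,\pt\bG,k_f,k_s)}_{L^p(0,T;L^q)}+\norm{(\Div\bG,\bH,l_f,l_s)}_{\HO_T}.
\]

\section{Analysis of the linear systems}\label{sec:linear}

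\subsection{Nonstationary Stokes and heat equations}

\begin{lemma}\label{lem:traction}
Let $a\in W_q^{2-1/q}(\Gamma)^3$ with $\int_\Gamma a\cdot\bN^0=0$, and let $\tau\in W_q^{1-1/q}(\Gamma)^3$. There are $\bv\in W^2_q(\Of)^3$ and $\pi\in W^1_q(\Of)$ with $\cof\bF_f^0:\nabla\bv=0$, $\bv|_\Gamma=a$ and $\bS(\bF_f^0,\nabla\bv)\bn-\pi\bN^0=\tau$.
\end{lemma}

\begin{proof}
The vector $\bS(\bF_f^0,\nabla\bv)\bn$ is the sum of $\nu|\bN^0|^2\partial_\bn\bv$, a multiple of $\bN^0$, and tangential derivatives of $a$. Lemma \ref{lem:lift} lets us prescribe its part orthogonal to $\bN^0$. The remaining part is adjusted by $\pi$.
\end{proof}

We use two known results.

\smallskip\noindent\textbf{(S)} (Shibata \cite[Section 2 and Theorem 3.1]{Sh}.) Let $D$ be a bounded domain of class $W_q^{2-1/q}$. Let $\bK\in L^p(L^q)$ and $\bG\in W_p^1(L^q)$ with $\bG(0)=0$, and let $\Div\bG,\bH\in\HO_T$. Let $\bv^0\in B_{q,p}^{2-2/p}$ be solenoidal, with vanishing tangential stress if $\frac2p+\frac1q<1$. Then the Stokes system with force $\bK$, divergence $\Div\bG$, boundary traction $\bH$ and initial value $\bv^0$ has a unique solution in $\bbE_T\times L^p(W_q^1)$, which depends boundedly on the data.

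\smallskip\noindent\textbf{(P)} (Denk--Hieber--Pr\"uss \cite{DHP}; see \cite[Proposition 6.2.4 and Theorem 6.3.2]{PS}.) Let $D$ be a bounded $C^3$ domain. Let $j,A\in W_q^1(D)$, with $j>0$ and $A$ symmetric and positive definite on $\overline D$. Let $k\in L^p(L^q)$, $l\in\bbH_T$ and $c^0\in B_{q,p}^{2-2/p}$, with $A\nabla c^0\cdot\bn=l(0)$ on $\partial D$ if $\frac2p+\frac1q<1$. Then the problem $\pt c-j\Div(A\nabla c)=k$, $A\nabla c\cdot\bn=l$, $c(0)=c^0$ has a unique solution in $\bbE_T$, which depends boundedly on the data.

\smallskip For zero initial values and boundary data in $\HO_T$ the bounds are uniform in $T$, as one sees by reflecting the data about $t=T$.

\begin{proposition}\label{prop:linear}
There are $T_1,C_1>0$ such that for $T\le T_1$, $u^0\in\cD$ and right-hand sides $\mathcal F\in\bbF_T$, the system \eqref{eq:linfluid}--\eqref{eq:lincells} has a unique solution $(u,\pi_f)$ with $u(0)=u^0$. It is an affine function of $(u^0,\mathcal F)$, and
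\[
\norm u_{\bbE_T}+\norm{\pi_f}_{L^p(W^1_q)}\le C_1\big(1+\norm{u^0}+\norm{\mathcal F}_{\bbF_T}\big).
\]
\end{proposition}

\begin{proof}
For the fluid, subtract the stationary pair given by Lemma \ref{lem:traction} with $a=0$ and $\tau=\bbP^0_s\bn$. Then change variables by $\vp_f^0$ and apply (S) on $\vp_f^0(\Of)$. By Piola's identity the divergence datum stays in divergence form.

For the cells, extend $c^0$ boundedly to $\tilde c\in\bbE_1$. Let $\bar c\in\bbE_1$ solve the two uncoupled problems (P) with initial value $c^0$, no source, and flux $\zeta|\bN^0|\jump{\tilde c}$. Then $c-\bar c$ has to solve \eqref{eq:lincells} with zero initial value and the additional datum $\zeta|\bN^0|\jump{\bar c-\tilde c}\in\HO_T$. On functions with zero initial value the coupling term has norm $O(T^\delta)$ by \eqref{eq:t2}. A Neumann series finishes the proof.
\end{proof}

\subsection{The linearized wall operator}
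For $w=(\xi,\varpi)\in\cX$ put
\[
\tau_w=\dot\bbP(w)\bn|_\Gamma,\qquad\theta_w=\partial_g\bbP_s:\nabla\xi+3g^2\varpi,
\]
with coefficients evaluated at the equilibrium. Define $\psi_w\in\cZ^*$ by
\[
\psi_w(y)=\int_{\Os}y_1\cdot\xi+\int_{\Gs}y_2\cdot\xi+\int_{\Os}y_3\varpi+\int_\Gamma y_4\cdot\tau_w .
\]
Clearly $\psi_w=0$ only for $w=0$.

\begin{lemma}\label{lem:green}
If $Lw=(h,0,0,0)$, then for all $w'=(\xi',\varpi')\in\cX$ and $g'\in W_q^1(\Os)$,
\begin{equation}\label{eq:green}
\psi_w(Lw'+\partial_g\cG\,g')=\int_{\Os}h\cdot\xi'+\int_{\Os}\theta_wg' .
\end{equation}
In particular, $L$ is injective if it is surjective.
\end{lemma}

\begin{proof}
Integrate by parts, using $\xi\in V$ and the symmetry of $\bbA$. The first three terms of $\psi_w(Lw')$ add up to
\[
\int_{\Os}\dot\bbP(w):\nabla\xi'=\int_{\Os} h\cdot\xi'-\int_\Gamma\tau_w\cdot\xi',
\]
and the fourth cancels the boundary integral. The term with $g'$ is treated in the same way. For $w\in\ker L$ the functional $\psi_w$ thus annihilates the range of $L$, which gives the last claim.
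\end{proof}

The map $\xi\mapsto(\cof\bF_s^0)^\top\xi$ is an automorphism of $H^1_\Gamma=\{\xi\in H^1(\Os)^3:\xi|_\Gamma=0\}$. It carries $V$ onto the solenoidal subspace. We may therefore regard $Q$ as a form on a fixed Hilbert space, depending continuously on the equilibrium. In particular, ellipticity and coercivity are open conditions.

\begin{proposition}\label{prop:fredholm}
At an elliptic equilibrium the following hold.
\begin{enumerate}
\item[(i)] $\bbA(a\otimes b):(a\otimes b)>0$ on $\overline{\Os}$ whenever $a,b\ne0$ and $\cof\bF_s^0:(a\otimes b)=0$.
\item[(ii)] $L$ is a Fredholm operator of index zero.
\item[(iii)] The map $(\xi,\varpi)\mapsto\xi$ is a bijection from $\ker L$ onto $\{\xi\in V:Q(\xi,\cdot)=0\text{ on }V\}$.
\end{enumerate}
In particular, the equilibrium is nondegenerate if $Q$ is positive definite.
\end{proposition}

\begin{proof}
The divergence maps $H^1_\Gamma$ onto $L^2$, so the constraint defining $V$ has a bounded right inverse. Hence
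\[
Q(\xi,\xi)+C\norm{\cof\bF_s^0:\nabla\xi}_{L^2}^2+C\norm\xi_{L^2}^2\ge c\norm{\nabla\xi}_{L^2}^2\qquad\text{for all }\xi\in H_\Gamma^1 .
\]
Concentrating $\xi$ at a point gives the same inequality, without $\norm\xi_{L^2}$, for the frozen coefficients on $\R^3$ or on a half-space. After Fourier transformation in all, respectively the tangential, variables it holds for each frequency. On $\R^3$ this gives (i), and hence ellipticity in the sense of Douglis and Nirenberg. On a half-space, consider a decaying solution of the homogeneous frozen problem with nonzero tangential frequency. The left-hand side vanishes for it, by integration by parts. So $\xi=0$, and then $\varpi=0$. This is the complementing condition.

The $L^q$ estimates of Agmon, Douglis and Nirenberg \cite[Section 10]{ADN} therefore hold for the frozen problems. We localize, and treat the variation of the coefficients with
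\[
\norm{ah}_{W_q^1}\le C\norm a_{L^\infty}\norm h_{W_q^1}+C\norm{\nabla a}_{L^q}\norm h_{L^\infty}.
\]
The result is
\begin{equation}\label{eq:apriori}
\norm w_\cX\le C\big(\norm{Lw}_\cZ+\norm w_{C^1\times C^0}\big).
\end{equation}
Thus $L$ is semi-Fredholm. G\aa rding's inequality is preserved under convex combinations of $\bbA$. By Korn's inequality we can therefore join $L$, through semi-Fredholm operators, to the pull-back by $\vp_s^0$ of the Stokes operator with Dirichlet and traction conditions. We then move $\vp_s^0$ along a short segment to a smooth deformation. The final operator is an isomorphism; see, e.g., \cite[Section 4.2]{AL}. The index is constant along this path, which proves (ii).

The map in (iii) takes values in the null space of $Q$. It is injective, because $\xi=0$ gives $\nabla\varpi=0$ and $\varpi|_{\Gs}=0$. By (ii) and Lemma \ref{lem:green}, the range of $L$ is the common kernel of the $\psi_w$ with $w\in\ker L$. Let $\xi$ be a null vector of $Q$ that is $L^2$-orthogonal to the image of the map. Then $Lw'=(\xi,0,0,0)$ is solvable, and $\norm\xi_{L^2}^2=Q(\xi',\xi)=0$.
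\end{proof}

\section{Nonlinear well-posedness}\label{sec:nonlinear}

\subsection{An auxiliary lemma}
The next estimate allows us to treat continuous solutions.

\begin{lemma}\label{lem:tame}
Suppose that $L$ is Fredholm. Let $z\in\cX$ satisfy $\cG(z,g)=(\bb,0,\eta)$, and put
\[
\eps=\norm{z-z^0}_{C^1\times C^0}+\norm{g-g^0}_{W_q^1}+\norm{(\bb-\bb^0,0,\eta-\eta^0)}_\cZ .
\]
If $\eps$ is sufficiently small, then $\norm{z-z^0}_\cX\le C\eps$.
\end{lemma}

\begin{proof}
Write $U=(\bF_s,\pi_s,g)$ and $\hat U=U-U^0$. The stress and the constraint are $C^3$ functions $\Xi(U)$. Their Taylor remainder is
\[
\int_0^1(1-s)D^2\Xi(U^0+s\hat U)[\hat U,\hat U]\dd s .
\]
By the chain rule its $W_q^1$ norm is at most $C\norm{\hat U}_{L^\infty}\norm{\hat U}_{W_q^1}$. So $w=z-z^0$ satisfies $\norm{Lw}_\cZ\le C\eps+C\eps\norm w_\cX$. Every Fredholm operator satisfies \eqref{eq:apriori}, and the last term can be absorbed.
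\end{proof}

\subsection{Lipschitz estimates}
Let $z^0$ be nondegenerate and let $\bb$ be admissible. By the implicit function theorem, the solutions of \eqref{eq:G} near $z^0$ are given by a $C^2$ map $z=\Phi(\bb,\eta,g)$, defined near $(\bb^0,\eta^0,g^0)$.

Given $u\in\bbE_T$, define $\bF_f$, $\eta$ and $g$ by integration in time, using \eqref{eq:G} and \eqref{eq:explicit}. Put $z(t)=\Phi(\bb(t),\eta(t),g(t))$, and let $\sM(u)$ be the collection of terms \eqref{eq:rhs}.

\begin{proposition}\label{prop:lip}
For every $R>0$ there are $T_R,C_R>0$ such that for $T\le T_R$ the map $\sM$ is defined on the closed ball of radius $R$ in $\bbE_T$. On this ball,
\[
\norm{\sM(u)}_{\bbF_T}\le C_RT^\delta,\qquad\norm{\sM(u^1)-\sM(u^2)}_{\bbF_T}\le C_RT^\delta\norm{u^1-u^2}_{\bbE_T}.
\]
\end{proposition}

\begin{proof}
Constants may depend on $R$. Consider the curve $d=(\bF_f,\bb,\eta,g)$ in the space $W_q^1\times\cZ_1\times W_q^{2-1/q}\times W_q^1$. Its initial value does not depend on $u$, and
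\[
\norm{\pt d}_{L^p}\le C,\qquad\norm{\pt(d^1-d^2)}_{L^p}\le C\norm{u^1-u^2}_{\bbE_T}.
\]
Thus $d$ stays within $CT^{1/p'}$ of $d(0)$, and $\sM$ is defined for small $T$. If $a$ is a $C^2$ function of $d$ with values in a Banach space, the chain rule gives
\begin{equation}\label{eq:coef}
\begin{aligned}
T^{-1/p'}\norm{a-a^0}_{L^\infty}+\norm{\pt a}_{L^p}&\le C,\\
T^{-1/p'}\norm{a^1-a^2}_{L^\infty}+\norm{\pt(a^1-a^2)}_{L^p}&\le C\norm{u^1-u^2}_{\bbE_T}.
\end{aligned}
\end{equation}
This applies to $z$ with values in $\cX$. It applies with values in $W_q^1$ to $\bbP_s$ and to smooth functions of $\bF_f$ and $\bF_s$. It applies with values in $L^q$ to products of such a function with the gradient of another.

Apart from $r_s$, the expressions $\bK$ and $k_i$ are sums of terms of two kinds. The first kind is $(a-a^0)\pt u$ or $(a-a^0)\nabla^2u$ with $a$ valued in $W_q^1$. The second is $(a-a^0)\nabla u$ with $a$ valued in $L^q$. By \eqref{eq:coef} and \eqref{eq:t1}, both are $O(T^{1/p'})$ in $L^p(L^q)$.

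The expressions $\bH$, $l_i$ and $\Div\bG=(\cof\bF_f^0-\cof\bF_f):\nabla\bv$ are sums of terms $(a-a^0)h$, with $a$ valued in $W^1_q$ and $h\in\{1,u,\nabla u\}$. They are $O(T^\delta)$ in $\HO_T$ by \eqref{eq:t1} and \eqref{eq:t3}.

Finally, $\pt\bG$ consists of a term of the first kind and a trilinear term in $(\bF_f,\nabla\bv,\bv)$. This last term and $r_s$ are bounded in $L^p(L^q)$ by
\[
C\norm u_{L^p(W_\infty^1)}\big(1+\norm u_{L^\infty(L^q)}\big)\le CT^\delta .
\]
Every term is multilinear in $u$ and the coefficients. Differences therefore obey the same estimates, by the second line of \eqref{eq:coef}.
\end{proof}

\subsection{Existence, uniqueness and positivity}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Map $u$ to the solution of Proposition \ref{prop:linear} with data $(u^0,\sM(u))$. By Proposition \ref{prop:lip}, for small $T$ this is a contraction of the ball of radius $C_1(2+R)$ in $\bbE_T$, uniformly in $u^0$. Its fixed point depends Lipschitz continuously on $u^0$. Together with \eqref{eq:explicit} and $z=\Phi(\bb,\eta,g)$ it solves \eqref{eq:sys}. By \eqref{eq:coef} we have $z\in W_p^1(0,T;\cX)$, again with Lipschitz dependence. The boundary condition in \eqref{eq:linfluid} shows that $\pi_f|_\Gamma$ is the trace of an element of $\bbH_T$, which is the pressure regularity required in \cite{AL}. We also have $J_f=1$. After decreasing $T$, both $\vp_i(t)$ are deformations and $z(t)$ is nondegenerate for all $t\le T$.

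Consider a continuous solution with the same data. By Lemma \ref{lem:tame} its wall component is given by $\Phi$ for almost all small $t$. Its component $u$ is thus a fixed point of the same map on a short interval. Apply Proposition \ref{prop:lip} on a ball containing both solutions. It shows that they agree on a possibly shorter interval. The argument can be repeated from the last time up to which they agree, so they agree throughout.

For positivity let $c_i^-=\min(c_i,0)$ and test \eqref{eq:cells} with $J_ic_i^-$. We have $\pt J_s=3\alpha c_sJ_s$, $\jump cc_f^-\le c_f^-c_s^-$ and $-\jump cc_s^-\le c_f^-c_s^-$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\sum_i\int_{\Omega_i}J_i|c_i^-|^2+C^{-1}\sum_i\norm{\nabla c_i^-}_{L^2}^2\le C(1+\norm{c_s}_{L^\infty})\norm{c_s^-}_{L^2}^2+C\int_\Gamma c_f^-c_s^- .
\]
The last term is handled by $\norm h_{L^2(\Gamma)}^2\le\eps\norm{\nabla h}_{L^2}^2+C_\eps\norm h_{L^2}^2$. Since $c_s\in L^1(L^\infty)$, Gronwall's lemma gives $c^-=0$. Then $c^*\ge0$ by \eqref{eq:explicit}.
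\end{proof}

\section{Degenerate equilibria}\label{sec:degenerate}

For a solution put $\hat z=z-z^0$, $\hat g=g-g^0$ and $\hat\eta=\eta-\eta^0$. If it is strong, H\"older's inequality gives $\norm{\hat z(t)}_\cX+\norm{\hat g(t)}_{W_q^1}=o(t^{1/p'})$. Since $\cG$ is $C^2$,
\begin{equation}\label{eq:taylor}
(\bb(t)-\bb^0,0,\hat\eta(t))=L\hat z(t)+\partial_g\cG\,\hat g(t)+o(t^{2/p'})\quad\text{in }\cZ .
\end{equation}
If $p\ge2$, then $2-\frac2p>\frac1q$, so $\bv|_\Gamma$ is continuous in time by \eqref{eq:t1}. Every continuous solution then satisfies
\begin{equation}\label{eq:rates}
\hat\eta(t)=t\bv^0|_\Gamma+o(t)\ \text{ in }L^q(\Gamma),\qquad\hat g(t)=t\alpha g^0c_s^0+o(t)\ \text{ in }L^q(\Os).
\end{equation}
For $p\ge2$ and $w\in\cX$ we write
\[
\ell_w(u^0)=\int_\Gamma\tau_w\cdot\bv^0-\alpha\int_{\Os}\theta_wg^0c_s^0 .
\]

\subsection{Necessity of nondegeneracy}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
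By Lemma \ref{lem:green}, $L$ is not surjective. So there are $\psi_j=(\psi_j^1,\psi_j^2)\in\cZ_1^*\times\cZ_2^*$ of norm one with $\norm{L^*\psi_j}\le j^{-3}$. The $\cZ_2$-component of $L$ is surjective by Lemma \ref{lem:lift}, since the values on $\Gs$ can be chosen to meet the flux condition. Hence $\norm{\psi_j^2}\le C(j^{-3}+\norm{\psi_j^1})$, and $\norm{\psi^1_j}$ is bounded below for large $j$. For these $j$ choose a bounded sequence $\bb^j\in\cZ_1$ with $\psi_j^1(\bb^j)=1$.

For $Y=(\xi,g')\in W_q^2(\Of)^3\times W_q^1(\Os)$ put $\Lambda_j(Y)=\psi_j\big(\partial_g\cG\,g'-(0,0,0,\xi|_\Gamma)\big)$. There is $C_j$ such that
\[
|\Lambda_j(Y)|\le j^{-3}\norm Y_{W^2_q\times W^1_q}+C_j\norm Y_{L^q}.
\]
Otherwise there would be unit vectors tending to zero in $L^q$, and hence weakly, on which $|\Lambda_j|\ge j^{-3}$.

Choose $t_j>0$ with $t_{j+1}<t_j/4$ and $C_jt_j^{1/p}+t_j^{1/p'}\le j^{-3}$. Take $\chi\in C_c^\infty(\frac12,2)$ with $\chi(1)=1$, and for $\eps>0$ set
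\[
\bb(t)=\bb^0+\eps\sum_jj^{-2}t_j^{1/p'}\chi(t/t_j)\bb^j .
\]
The $j$-th summand has norm $O(j^{-2})$ in $W_p^1(0,1;\cZ_1)$. So $\bb$ is admissible and within $O(\eps)$ of $\bb^0$.

Suppose that a strong solution exists. Then $Y(t)=(\int_0^t\bv,\hat g(t))$ is $O(t^{1/p'})$ in $W^2_q\times W^1_q$ and $O(t)$ in $L^q$. Apply $\psi_j$ to \eqref{eq:taylor} at $t=t_j$. With $M$ independent of $j$ we obtain
\[
\eps j^{-2}t_j^{1/p'}\le M\big(j^{-3}t_j^{1/p'}+C_jt_j+t_j^{2/p'}\big)\le2Mj^{-3}t_j^{1/p'},
\]
which fails for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unloaded}]
Sufficiency is Theorem \ref{thm:main}(a). If $z^0$ is degenerate, Proposition \ref{prop:fredholm} provides $0\ne w=(\xi,\varpi)\in\ker L$. Apply $\psi_w$ to \eqref{eq:taylor}, and use \eqref{eq:green}, \eqref{eq:rates} and $2/p'\ge1$. This shows that every strong solution satisfies
\[
\ell_w(u^0)=0 .
\]
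It remains to prove that $\ell_w$ is not constant on $\cD$.

Suppose that it is. Adding elements of $C_c^\infty(\Os)$ to $c_s^0$ gives $\theta_w=0$. Adding to $\bv^0$ the fields of Lemma \ref{lem:traction} with $\tau=0$ gives $\int_\Gamma\tau_w\cdot a=0$ whenever $\int_\Gamma\bN^0\cdot a=0$. So $\tau_w$ is a multiple of $\bN^0$. Since $\vp_f^0=\vp_s^0$ on $\Gamma$, we have $\bN^0=(\cof\bF_s^0)\bn$.

On $\Gamma$ we have $\nabla\xi=b\otimes\bn$ with $b=\partial_\bn\xi$, and the constraint gives $b\cdot\bN^0=0$. Therefore
\[
0=\tau_w\cdot b=\bbA(b\otimes\bn):(b\otimes\bn),
\]
and $b=0$ by Proposition \ref{prop:fredholm}(i). Now $\theta_w=0$ gives $\varpi=0$ on $\Gamma$.

In case (i), Proposition \ref{prop:uc} yields $w=0$. In case (ii), extend $w$ by zero across $\Gamma$. The extension solves a Douglis--Nirenberg elliptic system with analytic coefficients in a connected neighbourhood of $\Os\cup\Gamma$. Such solutions are analytic \cite{MN}, so again $w=0$. This is a contradiction.
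\end{proof}

\subsection{Radial equilibria of a neo-Hookean shell}
We now work in the setting of Theorem \ref{thm:counter} and omit the index $s$ on $\vp$, $\bF$ and $\pi$. Dividing the wall equations by $\mu$, we may take $\mu=1$ in them. For $W=\WnH$,
\begin{equation}\label{eq:PnH}
\bbP_s=g\bF-\big(\tilde\pi-2(g^{-3}\det\bF-1)\big)\cof\bF,\qquad\tilde\pi=\pi+1 .
\end{equation}
At an equilibrium the Cauchy stress is $\bbT_s=\bB-\tilde\pi\I$ with $\bB=\bF_e\bF_e^\top$. Write $\xi\in V$ as $\mathbf u\circ\vp$, so that $\Div\mathbf u=0$. Then
\begin{equation}\label{eq:QnH}
Q(\xi,\xi)=\int_{\vp(\Os)}|\nabla\mathbf u\,\bF_e|^2+\tilde\pi\tr\big((\nabla\mathbf u)^2\big)\dd x,\qquad\tr\big((\nabla\mathbf u)^2\big)=\Div\big((\mathbf u\cdot\nabla)\mathbf u\big).
\end{equation}

Let $\lambda:[R_1,R_2]\to(0,\infty)$ be smooth and equal to $1$ near both endpoints. For $X\in\Os$ put $R=|X|$, $\be=X/R$, and
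\[
r(R)=R_1\exp\int_{R_1}^R\frac{\mathrm dR'}{\lambda(R')^3R'},\qquad\vp(X)=r(R)\be,\qquad g=\frac r{\lambda R}.
\]
Then $\vp=\id$ on $\Gamma$, and $\bF_e=\lambda^{-2}\be\otimes\be+\lambda(\I-\be\otimes\be)$ has determinant one. Regard $\lambda$ as a function of $r$, and set
\[
\tilde\pi=\lambda^{-4}-T_r,\qquad T_r=2\int_r^{r(R_2)}(\lambda^{-4}-\lambda^2)\frac{\mathrm d\rho}\rho .
\]
The radial stress is $T_r$, and it exceeds the hoop stress by $\lambda^{-4}-\lambda^2$. Hence $\Div\bbT_s=0$, and the outer surface is traction free. Each profile $\lambda$ thus defines a smooth unloaded equilibrium.

\begin{lemma}\label{lem:radial}
All these equilibria are elliptic. There is a profile $\lambda_1$ for which $Q$ takes a negative value. The equilibria $(z_m,g_m)$ with profiles $\lambda_1^m$, $m\in\R$, are nondegenerate except for a discrete set of $m$.
\end{lemma}

\begin{proof}
Take a smooth nondecreasing radial cut-off $0\le\chi\le1$ which equals $1$ near the outer sphere and is supported in the outer collar where $\lambda=\tilde\pi=1$. Integrate the term $(\tilde\pi-\chi)\tr((\nabla\mathbf u)^2)$ in \eqref{eq:QnH} by parts. There are no boundary terms, so
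\[
Q(\xi,\xi)\ge\int2\chi|\sym\nabla\mathbf u|^2+c(1-\chi)|\nabla\mathbf u|^2\dd x-C\norm{\mathbf u}_{L^2}\norm{\nabla\mathbf u}_{L^2}.
\]
Korn's inequality on the shell $\{\chi>\frac12\}$ gives ellipticity.

For instability we compress a thin buried layer. By scaling we may assume $R_1<1<R_2$. Let $0\le\sigma\in C_c^\infty(R_1,R_2)$ with $\int\sigma=1$. Prescribe $\lambda$ as a function of $r\ge R_1$ by $\lambda^{-4}=1+M\sigma(r)$. Through $R(r)=R_1\exp\int_{R_1}^r\lambda^3\rho^{-1}\dd\rho\le r$ this defines an allowed profile with $r(R_2)\ge R_2$.

Fix a solenoidal $\mathbf u\in C_c^\infty(\{R_1<|x|<R_2\})^3$. As $M\to\infty$ we have $0<\lambda\le1$ and $T_r/M\to2\int_r^\infty\sigma\rho^{-1}\dd\rho$ uniformly. Let first $M\to\infty$, and then let $\sigma$ concentrate at $1$. By \eqref{eq:QnH},
\begin{equation}\label{eq:limit}
\frac{Q(\xi,\xi)}M\to\int_{|x|=1}|\partial_r\mathbf u|^2+\tr\big((\nabla\mathbf u)^2\big)-2\,\be\cdot(\mathbf u\cdot\nabla)\mathbf u .
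\end{equation}
Let $Y\ne0$ be a spherical harmonic of degree $4$, so that $-\Delta_SY=20Y$ on the unit sphere. Take the solenoidal field
\[
\mathbf u=\frac{h(r)}{r^2}Y\be+\frac{h'(r)}{20r}\nabla_SY,
\]
where $h\in C_c^\infty(R_1,R_2)$ has $h(1)=1$, $h'(1)=0$ and $h''(1)=-20$. On the unit sphere,
\[
\mathbf u=Y\be,\qquad\partial_r\mathbf u=-2Y\be-\nabla_SY,\qquad\nabla\mathbf u=\partial_r\mathbf u\otimes\be+\be\otimes\nabla_SY+Y(\I-\be\otimes\be).
\]
The three terms in \eqref{eq:limit} are $4Y^2+|\nabla_SY|^2$, $6Y^2-2|\nabla_SY|^2$ and $4Y^2$. Their integral is $(14-20)\int Y^2<0$. This gives $\lambda_1$.

The operators $L_m$ form an analytic family of Fredholm operators of index zero, and $L_0$ is invertible by Korn's inequality. The last claim follows from the analytic Fredholm theorem.
\end{proof}

\begin{lemma}\label{lem:visible}
At a radial equilibrium the map $w\mapsto\theta_w$ is injective on $\ker L$. Moreover, $\int_{\Os}\theta_w\chi_0=0$ for all $w\in\ker L$ and all radial $\chi_0\in C_c^\infty(\Os)$.
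\end{lemma}

\begin{proof}
A rotation invariant field in $V$ is a multiple of $x/|x|^3$ that vanishes on the inner sphere, so it is zero. The average of $w\in\ker L$ over $SO(3)$ therefore vanishes. This proves the second claim.

The space $\{w\in\ker L:\theta_w=0\}$ is finite-dimensional and $O(3)$-invariant. Suppose that it is nontrivial, and take a nonzero axisymmetric element $w$ of an irreducible subspace. By the decomposition into vector spherical harmonics, its field $\mathbf u$ has one of the forms
\[
h(r)\,\be\times\nabla_SY\qquad\text{or}\qquad h_1(r)Y\be+h_2(r)\nabla_SY,
\]
where $Y$ is the zonal harmonic of some degree $l$.

In the first case $\mathbf u=\omega\,e_3\times x$, where $\omega\in C^1$ is axisymmetric and vanishes on the inner sphere. With $x'=(x_1,x_2,0)$, direct calculation gives
\[
|\nabla\mathbf u\,\bF_e|^2=|x'|^2\bB\nabla\omega\cdot\nabla\omega+\bB:\nabla(\omega^2x'),\qquad\tr\big((\nabla\mathbf u)^2\big)=-\Div(\omega^2x').
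\]
Equilibrium implies $\int\bbT_s:\nabla(\omega^2x')=0$. Hence $0=Q(\xi,\xi)=\int|x'|^2\bB\nabla\omega\cdot\nabla\omega$, and $w=0$.

In the second case consider the outer collar, where $\bF=g\I$ with constant $g$. By \eqref{eq:PnH}, $\theta_w=\bF:\nabla\xi+3g^2\varpi$, so $\varpi=0$ there. Thus $\mathbf u$ is harmonic and solenoidal in the collar, and $(\sym\nabla\mathbf u)\be=0$ on the outer sphere. The function $x\cdot\mathbf u=rh_1Y$ is harmonic, and for $l\ge1$ the constraint determines $h_2$ from $h_1$. Therefore
\[
\mathbf u=\nabla\big((Ar^l+Br^{-l-1})Y\big).
\]
For $l=0$ this follows directly from $\Div\mathbf u=0$. The normal and tangential boundary conditions are
\[
l(l-1)Ar^{2l+1}+(l+1)(l+2)B=0,\qquad(l-1)Ar^{2l+1}-(l+2)B=0,
\]
the second only for $l\ge1$. Hence $B=0$, and $A=0$ if $l\ge2$. So $\nabla\xi=0$ in the collar, and $w=0$ by Proposition \ref{prop:uc}. Both cases contradict $w\neq0$.
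\end{proof}

\subsection{Nonexistence of continuous solutions}
The next lemma is related to Hirsch's theorem \cite{Hirsch} that the Jacobian of an open real analytic map does not change sign.

\begin{lemma}\label{lem:fold}
Let $U\subset\R^n$ be an open ball and let $\Psi:U\to\R^n$ be real analytic. Let $\sS$ be a continuous symmetric matrix function on $U$ with $\dim\ker\sS=\dim\ker D\Psi$. Assume that $\det D\Psi$ equals $\det\sS$ times a continuous function without zeros. Suppose that $\sS$ is positive definite at one point and has a negative eigenvalue at another. Then there are $P\in U$ and $e\in\R^n\setminus\{0\}$ such that
\begin{equation}\label{eq:oneside}
e\cdot(\Psi(x)-\Psi(P))\ge-o\big(|\Psi(x)-\Psi(P)|\big)\qquad\text{as }x\to P .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{\det D\Psi=0\}$ is a proper analytic subset, so it has a locally finite stratification by analytic submanifolds \cite[Section 2]{BM}. Removing the strata of codimension at least two leaves $U$ connected. Positive definiteness of $\sS$ must therefore be lost across a stratum of codimension one. That is, in some open set the critical set is an analytic hypersurface $\Sigma=\{s=0\}$, with $\sS>0$ for $s>0$ and with a negative eigenvalue for $s<0$.

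Shrink this set so that $\Psi|_\Sigma$ has constant rank $\varrho\le n-1$. Choose analytic coordinates $(y',y'')\in\R^\varrho\times\R^{n-\varrho}$ in the target such that $\Psi(\Sigma)\subset\{y''=0\}$, and write $\Psi=(\Psi',\Psi'')$. Since $\Psi''\not\equiv0$, we have $\Psi''=s^jG$ with $j\ge1$ and an analytic $G$ that does not vanish identically on $\Sigma$. Pick $P\in\Sigma$ with $G(P)\ne0$.

If $\varrho\le n-2$, choose $e''\ne0$ orthogonal to $G(P)$. Then $e''\cdot\Psi''=o(|\Psi''|)$.

If $\varrho=n-1$, then $(\Psi',s)$ are coordinates near $P$, and $\det D\Psi$ is a nonvanishing multiple of $s^{j-1}$. The matrix $\sS(P)$ is nonnegative and has a one-dimensional kernel, so $\det\sS$ changes sign across $\Sigma$. Hence $j$ is even, and $e''\Psi''\ge0$ near $P$ for $e''=G(P)$.

In both cases let $e$ be the gradient of $e''\cdot y''$ at $\Psi(P)$ in the original coordinates. Taylor's formula gives \eqref{eq:oneside}.
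\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1: loss of stability.} Let $Q_m$ be the second variation at $z_m$, and put
\[
m_*=\sup\{m\ge0:Q_{m'}\ge0\text{ for all }m'\in[0,m]\}\in(0,1).
\]
By Lemma \ref{lem:radial} and Proposition \ref{prop:fredholm}, $Q_m$ is positive definite for $m$ slightly below $m_*$. It takes negative values for some $m$ arbitrarily close to $m_*$. The form $Q_{m_*}$ is nonnegative and not coercive, so by G\aa rding's inequality it has a null vector.

Let $w_i^*=(\xi_i,\varpi_i)$, $1\le i\le d$, be a basis of $\ker L_{m_*}$ with the $\xi_i$ orthonormal in $L^2$. By Lemma \ref{lem:visible} there are $\chi_1,\dots,\chi_d\in C_c^\infty(\Os)$ with $\int\theta_{w_i^*}\chi_j=\delta_{ij}$.

\smallskip\textbf{Step 2: reduction.} For $(z,y)\in\cX\times\R^d$ consider the system
\begin{equation}\label{eq:reduce}
\cG\Big(z,\ g_m+\sum_jy_j\chi_j+\hat g\Big)=(0,0,0,\id+\hat\eta),\qquad\int_{\Os}(\vp-\vp_{m_*})\cdot\xi_i=a_i\quad(1\le i\le d),
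\end{equation}
with parameters $(a,m,\hat\eta,\hat g)\in\R^d\times\R\times W_q^{2-1/q}(\Gamma)^3\times W_q^1(\Os)$. At the base point $(0,m_*,0,0)$ it has the solution $(z_{m_*},0)$. There the derivative with respect to $(z,y)$ has index zero. It is injective: applying $\psi_{w_i^*}$ gives $\dot y=0$, and the last equations then give $\dot z=0$. Hence all nearby solutions are given by an analytic function of the parameters. We denote its second component by $y(a,m,\hat\eta,\hat g)$.

At each such solution, with its own operator $L$, define $w_i=(\xi_i',\varpi_i')\in\cX$ and matrices $\sS,\sH$ by
\[
Lw_i=\Big(\sum_j\sS_{ij}\xi_j,0,0,0\Big),\qquad\int\xi_i'\cdot\xi_j=\delta_{ij},\qquad\sH_{ij}=\int\theta_{w_i}\chi_j .
\]
By the same argument, the linear problem for $(w_i,\sS_{ij})$ is invertible near the base point. So these quantities are continuous in the parameters. At the base point they equal $w_i^*$, $0$ and the identity. Differentiate \eqref{eq:reduce} with $m$ fixed and apply $\psi_{w_i}$. By \eqref{eq:green}, the variations satisfy
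\begin{equation}\label{eq:diff}
(\sS\dot a+\sH\dot y)_i=\int_\Gamma\tau_{w_i}\cdot\dot\eta-\int_{\Os}\theta_{w_i}\dot g,
\end{equation}
where $\dot\eta,\dot g$ are the variations of $\hat\eta,\hat g$. In particular $\partial_ay=-\sH^{-1}\sS$.

For $\xi\in V$ we have $Q(\xi_i',\xi)=\sum_j\sS_{ij}\int\xi_j\cdot\xi$. Thus $\sS_{ij}=Q(\xi_i',\xi_j')$, and $V$ is the $Q$-orthogonal direct sum of $\operatorname{span}\{\xi_i'\}$ and $V\cap\{\xi_j\}^\perp$. The form $Q(\xi,\xi)+\sum_j(\int\xi\cdot\xi_j)^2$ is coercive at the base point by Proposition \ref{prop:fredholm}(iii), and hence nearby. So $Q$ is positive definite on the second summand. It follows that $\sS$ is positive definite when $Q$ is, and has a negative eigenvalue when $Q$ takes a negative value.

\smallskip\textbf{Step 3: choice of the data.} Put $\Psi(a,m)=(y(a,m,0,0),m)$. The radial equilibria solve \eqref{eq:reduce} with $y=0$. By Steps 1 and 2, Lemma \ref{lem:fold} applies on every small ball $U$ around $(0,m_*)$. It gives a point $P=(a^0,m^0)$ and a vector $e=(\bar e,e_{d+1})$. Inequality \eqref{eq:oneside} implies $e^\top D\Psi(P)=0$. Since the last component of $\Psi$ is $m$, this forces $\bar e\ne0$. Normalize $|\bar e|=1$.

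Let $(z^0,y^0)$ be the solution of \eqref{eq:reduce} at $(P,0,0)$, and let $g^0=g_{m^0}+\sum_jy_j^0\chi_j$. For small $U$ this is an unloaded elliptic equilibrium with $\vp^0=\id$ on $\Gamma$. With $w_i$ and $\sH$ evaluated there, define
\[
b(u^0)=\sH^{-1}\big(\ell_{w_i}(u^0)\big)_{i=1}^d .
\]
The half-space of the theorem is $\{u^0\in\cD:\bar e\cdot b(u^0)>0\}$.

To see that it contains data of the stated form, fix a radial $\chi_0\in C_c^\infty(\Os)$ with $\chi_0\ge\sum_{j\ge1}|\chi_j|$. Take $\bv^0$ from Lemma \ref{lem:traction} with $a=0$ and $\tau=\bbP_s^0\bn$, and set
\[
c_f^0=0,\qquad c_s^0=\frac\eps{\alpha g^0}\Big(\chi_0-\sum_{j\ge1}\bar e_j\chi_j\Big)\ge0 .
\]
These data lie in $\cD$. By Lemma \ref{lem:visible} and the choice of the $\chi_j$, we have $b(u^0)=\eps(\bar e+o(1))$ as $U$ shrinks, uniformly in the unit vector $\bar e$. We fix $U$ so small that $\bar e\cdot b(u^0)>0$ for all $\eps>0$.

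\smallskip\textbf{Step 4: nonexistence.} Let $\bar e\cdot b(u^0)>0$, and suppose that a continuous solution exists. In what follows $t\to0$ outside a null set. By Lemma \ref{lem:tame}, $z(t)\to z^0$ in $\cX$. So $(z(t),y^0)$ is the solution of \eqref{eq:reduce} with parameters $(a(t),m^0,\hat\eta(t),\hat g(t))$, where $a(t)\to a^0$.

Integrate \eqref{eq:diff} along the segment $\vartheta\mapsto(a(t),m^0,\vartheta\hat\eta(t),\vartheta\hat g(t))$, $0\le\vartheta\le1$. On this segment $\sH$, $\tau_{w_i}$ and $\theta_{w_i}$ converge uniformly to their values at $z^0$. Using \eqref{eq:rates}, we find
\[
y^0-y(a(t),m^0,0,0)=t\,b(u^0)+o(t).
\]
This says that $\Psi(a(t),m^0)-\Psi(P)=-t(b(u^0),0)+o(t)$. By \eqref{eq:oneside} we get $\bar e\cdot b(u^0)\le0$, a contradiction.
\end{proof}

\appendix

\section{Unique continuation}\label{sec:uc}

For the neo-Hookean material, the condition $\theta_w=0$ turns the linearized equations into a Lam\'e system with constant principal part. Unique continuation for systems of this type is known; see Dehman--Robbiano \cite{DR} and Weck \cite{Weck}. We give a proof by the usual reduction to first order, since our lower order coefficients are merely bounded.

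Identify $\R^3$ with the imaginary quaternions and let $\sD=\sum_je_j\partial_j$. For a scalar $h$ and a vector field $a$,
\[
\sD(h+a)=-\Div a+\nabla h+\curl a .
\]
For compactly supported $u$ one has $\norm{\sD u}_{L^2}=\norm{\nabla u}_{L^2}$.

\begin{lemma}\label{lem:carleman}
Let $\mathcal O\subset\R^3$ be open and connected. Let $U,G\in H^1_{\mathrm{loc}}(\mathcal O)$ be tuples of quaternion-valued functions with
\[
|G|+|\sD G|\le M|U|,\qquad|\sD U|\le M(|U|+|\nabla G|).
\]
If $U$ vanishes on a ball, then $U=0$.
\end{lemma}

\begin{proof}
It suffices to show that if $U$ vanishes on a ball with closure in $\mathcal O$, then it vanishes on a larger concentric ball. We may assume that this is the unit ball. Put $s=\log|x|$ and $\phi=\frac\tau2(s-3\eps)^2$. We have $\bar x\sD=\partial_s+A$, where $A=-\sum_je_j(x\times\nabla)_j$ is symmetric on $L^2(S^2)$ and independent of $s$.

Let $u$ be supported in $\{0\le s\le3\eps\}$ and put $v=e^\phi u$. In $L^2(\R\times S^2)$,
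\[
\norm{e^\phi\bar x\sD u}^2=\norm{\partial_sv+(A-\phi')v}^2=\norm{\partial_sv}^2+\norm{(A-\phi')v}^2+\tau\norm v^2 .
\]
Combine this with $\norm{\nabla v}=\norm{\sD v}$ and $|\nabla\phi|\le3\tau\eps$. In $L^2(\R^3)$ we obtain
\[
\sqrt\tau\norm{e^\phi u}\le C\norm{e^\phi\sD u},\qquad\norm{e^\phi\nabla u}\le C(1+\eps\sqrt\tau)\norm{e^\phi\sD u},
\]
with $C$ independent of $\tau$ and of small $\eps$.

Let $\chi(s)$ be a cut-off equal to $1$ for $s\le\eps$ and to $0$ for $s\ge2\eps$. Apply the first inequality to $\chi U$ and the second to $\chi G$. Since $\phi$ is decreasing, the terms containing $\nabla\chi$ are $O(e^{\phi(\eps)})$, and
\[
\sqrt\tau\norm{e^\phi\chi U}\le C(1+\eps\sqrt\tau)\big(\norm{e^\phi\chi U}+C_\eps e^{\phi(\eps)}\big).
\]
Fix $\eps$ with $C\eps\le\frac14$. For large $\tau$ we get $\norm{e^{\phi-\phi(\eps)}\chi U}\le C_\eps$. Letting $\tau\to\infty$ shows that $U=0$ for $s<\eps$.
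\end{proof}

\begin{proposition}\label{prop:uc}
Let $W=\WnH$ and $z^0\in W_\infty^2(\Os)^3\times W_\infty^1(\Os)$. Let $w=(\xi,\varpi)\in\ker L$ with $\theta_w=0$. If $\nabla\xi$ vanishes on $\Gamma$ or on a ball in $\Os$, then $w=0$.
\end{proposition}

\begin{proof}
Take $\mu=1$ and omit the indices $s$ and $0$. Put $U=(\nabla\xi_1,\nabla\xi_2,\nabla\xi_3)$ and $h=\bF:\nabla\xi$. From \eqref{eq:PnH} and $\cof\bF:\nabla\xi=0$ we get
\[
\dot\bbP(w)=g\nabla\xi-\tilde\pi\,D\cof(\bF)[\nabla\xi]-\varpi\cof\bF,\qquad\theta_w=h+3g^2\varpi .
\]
By Piola's identity, both $\cof\bF$ and $D\cof(\bF)[\nabla\xi]$ are divergence free. Hence $g\Delta\xi-\cof\bF\,\nabla\varpi=O(|U|)$. Insert $\varpi=-h/(3g^2)$ and use $\bF^\top\cof\bF=g^3\I$. This gives
\begin{equation}\label{eq:lame}
\bF^\top\Delta\xi+\tfrac13\nabla h=O(|U|).
\end{equation}
The field $\omega=\sum_i\nabla\xi_i\times\nabla\vp_i$ is solenoidal, and
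\[
\curl\omega=\nabla h-\bF^\top\Delta\xi+O(|U|)=\tfrac43\nabla h+O(|U|).
\]
So the quaternion $G=\omega-\frac43h$ satisfies $|G|+|\sD G|\le M|U|$. Moreover $\sD\nabla\xi_i=-\Delta\xi_i$, so \eqref{eq:lame} gives $|\sD U|\le M(|U|+|\nabla G|)$.

If $U$ vanishes on a ball, apply Lemma \ref{lem:carleman} in $\Os$. If it vanishes on $\Gamma$, extend $U$ and $G$ by zero to $\Of$ and apply the lemma in $\Omega$. In both cases $\nabla\xi=0$. Hence $\xi=0$ and $\varpi=0$.
\end{proof}

\end{document}
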